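\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\hn}{\mathbf H_n}
\newcommand{\Sp}{\mathrm{Sp}_n}
\newcommand{\glnz}{\mathrm{GL}_n(\mathbf Z)}
\newcommand{\symn}{\mathrm{Sym}_n(\mathbf Z)}
\newcommand{\sg}{\mathscr S_\Gamma}
\newcommand{\bi}{\mathbf i}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sizes of spaces of Siegel cusp forms]{Sizes of spaces of Siegel cusp forms via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

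\begin{abstract}
We give a short proof of Das's theorem that the Bergman kernel of the space of Siegel cusp forms of degree $n$ and weight $k$ has supremum of order $k^{3n(n+1)/4}$, for every congruence subgroup and uniformly over the principal ones. The upper bound holds for all $k\ge1$. It comes from the mean value inequality, the Schwarz lemma and a count of integer points in a box. The same count gives the optimal dependence on the level, which is $N^{n(n+1)/2-1}$. For $n\le2$ this improves the factor $N^{n^2/2+\epsilon}$ stated by Das. For $n\ge3$ we show that his factor is too small in general, and that it is valid for the standard families of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The sup-norm problem asks how large an $L^2$-normalised automorphic form can be. Its arithmetic study began with Iwaniec and Sarnak \cite{IS}, and Xia \cite{Xia} settled the weight aspect for holomorphic eigenforms on $\mathrm{SL}_2(\z)$. Much less is known about individual Siegel eigenforms. We consider the version of the problem in which one sums over an orthonormal basis.

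\subsection{The size of a space of cusp forms}
Let $\Gamma$ be a congruence subgroup of $\Gamma_n=\Sp(\z)$. Let $S_k(\Gamma)$ be its space of cusp forms of weight $k$ on the Siegel half-space $\hn$, with the Petersson product not normalised by the volume. The \emph{size} of this space is the supremum of its Bergman kernel,
\[
\sup(S_k(\Gamma))=\sup_{Z=X+iY\in\hn}\ \sum_F\det(Y)^k|F(Z)|^2,
\]
where $F$ runs over an orthonormal basis. Throughout we write
\[
d=n(n+1)/2 .
\]
The question is to show that the size has order $k^{3d/2}$, and to control the dependence on $\Gamma$.

\subsection{Known results}
For $n=1$ see Friedman, Jorgenson and Kramer \cite{FJK}. In level one, Das and Krishna \cite{DK} proved the lower bound for all $n$, and the upper bound up to $k^\epsilon$ for $n=2$. The preprint \cite{KM} of Kramer and Mandal treats the upper bound in all degrees by means of the heat kernel; it has recently been applied to Jacobi forms in \cite{AKP}.

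The simplest treatment known to us is that of Das \cite{Das}. His main theorem \cite[Theorem~1.5]{Das} states that, for $\Gamma$ of level $N$ and $k\ge2n+2$,
\begin{equation}\label{das}
c_\Gamma\,k^{3d/2}\ll_n\sup(S_k(\Gamma))\ll_{n,\epsilon}k^{3d/2}N^{n^2/2+\epsilon},
\end{equation}
with $c_\Gamma\gg_n1$ for the groups listed in Theorem~\ref{main}(b) below. For principal congruence subgroups he removes the power of $N$ by a further argument \cite[Theorem~1.6]{Das}. He expands the Bergman kernel in Poincar\'e series and majorises these on the whole fundamental domain by theta and Eisenstein series. The remaining sum is handled by the Lipschitz formula and the estimates of \cite{DK}.

\subsection{Main results}
Let $\sg\subset\symn$ be the lattice of those $S$ for which $\smat{1_n}{S}{0}{1_n}\in\Gamma$.

\begin{thm}[Weight aspect]\label{main}
Let $n\ge1$, and let $\Gamma\subset\Gamma_n$ be a congruence subgroup of level $N$.
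\begin{itemize}
\item[(a)] For every $k\ge1$ we have $\sup(S_k(\Gamma))\ll_nk^{3d/2}N^{d-1}$.
\item[(b)] There is $c_\Gamma>0$ such that $\sup(S_k(\Gamma))\ge c_\Gamma k^{3d/2}$ whenever $k\ge2n+2$ and $S_k(\Gamma)\neq0$. One can take $c_\Gamma\gg_n1$ if $\Gamma$ is one of $\Gamma_0(N)$, $\Gamma_1(N)$, $\Gamma^0(N)$, $\Gamma(N)$, if $\sg=\symn$ (width one at $\infty$), or if $N\ll_n1$.
\end{itemize}
\end{thm}

Call a lattice in $\symn$ \emph{rectangular} if it is defined by conditions $n_{ij}\mid s_{ij}$ on the individual entries.

\begin{thm}[Hybrid aspect]\label{hybrid}
In Theorem~\ref{main}(a) the factor $N^{d-1}$ can be replaced by
\begin{itemize}
\item[(i)] $1$, if $\Gamma=\Gamma(N)$;
\item[(ii)] $N^{n(n-1)/2}$, if $\mathscr S_G$ is rectangular for every conjugate $G$ of $\Gamma$ in $\Gamma_n$;
\item[(iii)] $N^{n^2/2}$, if $\Gamma$ is one of $\Gamma_0(N)$, $\Gamma_1(N)$, $\Gamma^0(N)$.
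\end{itemize}
\end{thm}

These statements depart from \eqref{das} in two ways, and both changes are forced. First, the lower bound needs $S_k(\Gamma)\ne0$. This fails for $S_4(\mathrm{SL}_2(\z))$, and whenever $nk$ is odd and $-1\in\Gamma$. Second, we obtain the exponent $n^2/2$ only for $n\le2$, where $d-1\le n^2/2$, and for the groups of Theorem~\ref{hybrid}. For $n\ge3$ we have $d-1>n^2/2$, and the next result shows that the upper bound in \eqref{das} is then false for general $\Gamma$.

\begin{thm}[Optimality]\label{sharp}
The group
\[
\Gamma^\sharp(N)=\bigl\{\gamma\in\Gamma_n:\ \gamma\equiv\smat{1_n}{S}{0}{1_n}\bmod N\text{ for some $S\in\symn$ with }N\mid\tr S\bigr\}
\]
has level $N$. There is $k_0=k_0(n)$ such that, for all even $k\ge2n+2$ with $k+N\ge k_0$,
\[
\sup(S_k(\Gamma^\sharp(N)))\asymp_nk^{3d/2}N^{d-1}.
\]
\end{thm}

The discrepancy arises because \cite[\S\S2.2--2.3]{Das} takes the translation lattice of every congruence subgroup to be rectangular. Under that hypothesis Theorem~\ref{hybrid}(ii) is stronger than the upper bound in \eqref{das}. For $n\ge2$, Theorem~\ref{sharp} also rules out the level-independent upper bounds of \cite[Conjecture~1.2, Theorem~1.7]{Das} and the uniformity in $\Gamma$ asserted in \cite{KM}.

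\subsection{The method}
We work with one cusp form, at the point where it is largest. The mean value inequality on a ball of radius $k^{-1/2}$ costs a factor $k^d$, times the number of elements of $\Gamma$ that barely move the point. In level one the Schwarz lemma shows that the point has height $O(k)$. These elements then lie in boundedly many translates of a box of unipotent matrices with $O(k^{d/2})$ integer points. No formula for the Bergman kernel is needed, and no series has to be estimated. The dependence on the level is read off from the same box.

Each tool has a history. Lemma~\ref{schwarz} is the argument used by Siegel and Eichler to bound dimensions, in a form close to the semihull theorem of Poor and Yuen \cite{PY}. A cut-off at height about $k$ by the maximum principle also appears in \cite{FJK,KM}. Lattice points near a point of a Siegel set are counted in \cite{BHM} for Maass forms, and our pigeonhole step is the one familiar from the Zassenhaus--Margulis lemma. From \cite{Das} we take the device of passing to conjugates of $\Gamma$.

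\subsection{Lower bounds}
As in \cite{DK,Das}, we use a Poincar\'e series, together with the observation of Kowalski, Saha and Tsimerman \cite{KST} that its terms with $C\neq0$ are negligible in large weight. Like Das, we majorise these terms by the level one series. Only one Fourier coefficient and the trivial $L^1$ bound are required, and a rescaling reduces $\Gamma(N)$ to width one.

This leaves finitely many weights for general groups of width one, which the asymptotic argument of \cite{Das} does not reach either. We supply them in the Appendix, using strong approximation. Nothing else depends on the Appendix.

\section{Notation and setting}

The standard facts recalled here can be found in \cite{Fre,Kli}. Implied constants depend only on $n$ unless indicated otherwise. We put $\norm M^2=\tr(\overline M{}^tM)$ and $\bi=i1_n$, and write $E_j$ for the diagonal matrix whose only nonzero entry is a $1$ in position $j$.

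\subsection{Siegel cusp forms}
An element $g=\smat ABCD\in\Sp(\R)$ acts by $gZ=(AZ+B)(CZ+D)^{-1}$. It preserves Siegel's Riemannian distance $\dist$ and the measure $d\mu=\det(Y)^{-n-1}dX\,dY$. We put $(F|g)(Z)=\det(CZ+D)^{-k}F(gZ)$ and
\[
u(S)=\smat{1_n}S0{1_n},\qquad m(U)=\smat{U^t}00{U^{-1}}.
\]
The groups $\Gamma_0(N)$, $\Gamma^0(N)$ and $\Gamma(N)$ are defined in $\Gamma_n$ by $C\equiv0$, $B\equiv0$ and $g\equiv1$ modulo $N$ respectively. The group $\Gamma_1(N)$ is defined by $C\equiv0$ and $A\equiv1_n$. The level of $\Gamma$ is the least $N$ with $\Gamma(N)\subset\Gamma$.

Put $\phi_F(Z)=\det(Y)^{k/2}|F(Z)|$, so that $\phi_{F|g}=\phi_F\circ g$. A holomorphic $F$ with $F|\gamma=F$ for all $\gamma\in\Gamma$ is a cusp form if and only if $\phi_F$ is bounded, and then $\phi_F$ attains its maximum. Let $\norm F_p$ be the $L^p$ norm of $\phi_F$ on $\Gamma\backslash\hn$. By the Cauchy--Schwarz inequality and its case of equality,
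\begin{equation}\label{extremal}
\sup(S_k(\Gamma))=\sup_{0\ne F\in S_k(\Gamma)}\norm F_\infty^2\big/\norm F_2^2 .
\end{equation}
In particular, congruence subgroups that are conjugate in $\Sp(\R)$ give the same size.

\subsection{Translations and Fourier expansion}
Let $|\sg|$ be the index of $\sg$ in $\symn$, and put $e_T(Z)=\exp(2\pi i\tr TZ)$. A cusp form has an absolutely convergent expansion
\[
F=\sum_{T\in\Lambda_\Gamma}a_F(T)e_T,\qquad\Lambda_\Gamma=\{T=T^t>0:\ \tr TS\in\z\text{ for all }S\in\sg\}.
\]

\subsection{Reduction theory}
Write $Y=V^t\Delta V$ with $V$ upper unitriangular and $\Delta=\diag(y_1,\dots,y_n)$. Every $\Gamma_n$-orbit contains a point with
\begin{equation}\label{reduced}
\norm X\ll1,\qquad\norm V\ll1,\qquad1\ll y_1\ll y_2\ll\dots\ll y_n.
\end{equation}
We call such points \emph{reduced}. They satisfy $(Y^{-1})_{jj}=\sum_{l\ge j}(V^{-1})_{jl}^2/y_l\ll1/y_j$. Any set of the form \eqref{reduced} is covered by finitely many fundamental domains.

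\section{Proof of Theorem~\ref{main}: the upper bound}\label{upper}

Put $r=k^{-1/2}$, and let $B(Z,r)$ be the geodesic ball of radius $r$ about $Z$.

\begin{lem}\label{mean}
For $F$ holomorphic on $\hn$ and $p\in\{1,2\}$ we have $\phi_F(Z)^p\ll k^d\int_{B(Z,r)}\phi_F^p\,d\mu$.
\end{lem}

\begin{proof}
By invariance we may take $Z=\bi$. Then $B(\bi,r)$ contains the Euclidean ball $\{\bi+W:\norm W\le cr\}$ for a small $c=c(n)$. This ball has volume $\asymp k^{-d}$, and on it $d\mu$ is comparable to Lebesgue measure. On this ball we also have $\log\det(1_n+\operatorname{Im}W)=\tr\operatorname{Im}W+O(1/k)$, so
\[
\phi_F(\bi+W)\asymp\bigl|F(\bi+W)\exp(-\tfrac{ik}2\tr W)\bigr|.
\]
Now apply the usual mean value inequality to the holomorphic function on the right.
\end{proof}

\begin{lem}\label{schwarz}
Let $0\ne F\in S_k(\Gamma)$, and suppose that $\phi_F$ is maximal at $Z$. For each nonzero $S\ge0$ in $\sg$ there is $T\in\Lambda_\Gamma$ with
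\[
1\le\tr TS\le\frac k{4\pi}\tr Y^{-1}S .
\]
\end{lem}

\begin{proof}
Let $\nu$ be the least of the positive integers $\tr TS$ with $T\in\Lambda_\Gamma$. For $\operatorname{Im}\tau\ge0$, the function $F(Z+\tau S)$ is a power series in $q=e^{2\pi i\tau}$ divisible by $q^\nu$. On $|q|=1$ its modulus is at most $|F(Z)|$, by the maximality of $Z$. The Schwarz lemma gives $|F(Z+itS)|\le e^{-2\pi\nu t}|F(Z)|$ for $t\ge0$. Hence
\[
\log\phi_F(Z+itS)-\log\phi_F(Z)\le\tfrac k2\log\det(1_n+tY^{-1}S)-2\pi\nu t .
\]
Both sides vanish at $t=0$. The derivative of the left side vanishes there too, since $Z$ is a maximum. So the derivative $\frac k2\tr Y^{-1}S-2\pi\nu$ of the right side is nonnegative.
\end{proof}

\begin{prop}\label{count}
There is $c=c(n)$ such that, for every congruence subgroup $\Gamma$ and every reduced $Z$,
\[
\#\{\gamma\in\Gamma:\ \dist(\gamma Z,Z)\le2r\}\ll\mathcal A\,\mathcal T .
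\]
Here $\mathcal A$ is the number of lower unitriangular $A$ that occur as the upper left block of an element of $\Gamma$ and satisfy $|a_{ji}|\le cr\sqrt{y_j/y_i}$ for $i<j$, and $\mathcal T$ is the number of $S\in\sg$ with $|s_{ij}|\le cr\sqrt{y_iy_j}$ for all $i,j$.
\end{prop}

We first deduce the upper bound, and then prove the proposition.

\subsection{Proof of Theorem~\ref{main}(a)}\label{deduce}
Let $0\ne F\in S_k(\Gamma)$. After replacing $F$ by $F|g$ and $\Gamma$ by $g^{-1}\Gamma g$ for some $g\in\Gamma_n$, we may assume that $\phi_F$ is maximal at a reduced point $Z$. The level is unchanged. By Proposition~\ref{count}, the map $B(Z,r)\to\Gamma\backslash\hn$ has fibres of size $O(\mathcal A\mathcal T)$. So Lemma~\ref{mean} gives
\begin{equation}\label{basic}
\norm F_\infty^2\ll k^d\,\mathcal A\,\mathcal T\,\norm F_2^2 .
\end{equation}
Let $w_j\le N$ be the least positive integer with $w_jE_j\in\sg$. Lemma~\ref{schwarz} with $S=w_jE_j$ gives
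\begin{equation}\label{height}
y_j\ll w_jk\le Nk .
\end{equation}
For $i<j$ we have $1\ll y_i\ll y_j$, so the number of choices for the pair $(a_{ji},s_{ij})$ is
\[
\ll\bigl(1+r\sqrt{y_j/y_i}\bigr)\bigl(1+r\sqrt{y_iy_j}\bigr)\ll1+ry_j\ll N\sqrt k .
\]
Each $s_{jj}$ with $j<n$ also has $\ll1+ry_j\ll N\sqrt k$ choices. Once the other entries of $S$ are fixed, $s_{nn}$ is determined modulo $w_n$, and so it has $\ll1+ry_n/w_n\ll\sqrt k$ choices. Thus $\mathcal A\mathcal T\ll k^{d/2}N^{d-1}$. The bound follows from \eqref{basic} and \eqref{extremal}.\qed

\subsection{Proof of Proposition~\ref{count}}
Order the coordinates of $\R^{2n}$ as $n,\dots,1,n+1,\dots,2n$. In this order $u(X)m(V)$ is upper unitriangular. The diagonal entries of $a=m(\Delta^{1/2})$ are
\[
\sqrt{y_n}\gg\dots\gg\sqrt{y_1}\gg1/\sqrt{y_1}\gg\dots\gg1/\sqrt{y_n}.
\]
So the map $M\mapsto a^{-1}Ma$ multiplies entries above the diagonal by factors $\ll1$, and the other entries by factors $\gg1$. Put $g=u(X)m(V)a$, so that $g\bi=Z$. Then $b=a^{-1}g$ is upper unitriangular and bounded, and hence so is $b^{-1}$.

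For $h\in\Sp(\R)$, the quantity $\norm h^2$ is a smooth function of the point $h\bi$. Since $\det h=1$, it has its minimum $2n$ at $\bi$. Therefore
\begin{equation}\label{frob}
\norm h^2=2n+O(r^2)\qquad\text{if }\dist(h\bi,\bi)\le4r .
\end{equation}
In particular, for the $\gamma$ being counted, the matrices $g^{-1}\gamma g$ and their inverses are bounded. Fix a small $\eta=\eta(n)$. Divide these $\gamma$ into $O(1)$ classes, in each of which the matrices $g^{-1}\gamma g$ are within $\eta$ of one another. It suffices to count one class.

Fix $\gamma_0$ in the class. For $\gamma$ in the class put $\delta=\gamma_0^{-1}\gamma$ and $h=g^{-1}\delta g$. Then $h=1+O(\eta)$, and so
\[
a^{-1}\delta a=bhb^{-1}=1+O(\eta).
\]
The entries of $\delta-1$ on and below the diagonal are thus integers of size $O(\eta)$, and they vanish if $\eta$ is small enough. So $\delta$ is upper unitriangular, and so is $h$. As $\dist(h\bi,\bi)\le4r$, we get from \eqref{frob} that $\norm{h-1}^2=\norm h^2-2n\ll r^2$. This improves the last display to
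\[
a^{-1}\delta a=1+O(r).
\]
In the original coordinates, $\delta=\smat AB0{(A^t)^{-1}}$ with $A$ lower unitriangular and $a_{ji}\ll r\sqrt{y_j/y_i}$. If two such elements $\delta,\delta'$ have the same $A$, then $\delta^{-1}\delta'=u(S)$ with $S\in\sg$. Moreover $a^{-1}u(S)a=1+O(r)$, which says that $s_{ij}\ll r\sqrt{y_iy_j}$. So the class has at most $\mathcal A\mathcal T$ elements.\qed

\section{Special congruence subgroups: proof of Theorem~\ref{hybrid}}

We keep the setting of \S\ref{deduce}, so that $\Gamma$ is now a conjugate of the given group. Only the estimate of $\mathcal A\mathcal T$ in \eqref{basic} changes. By \eqref{height}, the entries being counted satisfy $a_{ji}\ll\sqrt N$ and $s_{ij}\ll N\sqrt k$.

\smallskip
(i) The group $\Gamma(N)$ is normal, so all these entries are multiples of $N$. Hence $\mathcal A\ll1$ and $\mathcal T\ll k^{d/2}$.

\smallskip
(ii) Here $w_j\mid s_{jj}$ for every $j$, so each diagonal entry has $O(\sqrt k)$ choices. Hence $\mathcal A\mathcal T\ll k^{d/2}N^{d-n}$.

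\smallskip
(iii) Since $\mathcal A\ll N^{n(n-1)/4}$, it suffices to show that $\mathcal T\ll(kN)^{d/2}$. We claim that
\begin{equation}\label{gap}
\tr(TSTS)\ge\frac1{4N}\qquad(T\in\Lambda_\Gamma,\ 0\ne S\in\sg).
\end{equation}
The group $\Gamma^0(N)$ is conjugate to $\Gamma_0(N)$, so $\Gamma$ is $g^{-1}\Gamma_0(N)g$ or $g^{-1}\Gamma_1(N)g$ with $g=\smat ABCD\in\Gamma_n$. We have
\[
g\,u(S)\,g^{-1}=1+\begin{pmatrix}-ASC^t&ASA^t\\-CSC^t&CSA^t\end{pmatrix},\qquad D^tA-B^tC=1_n .
\]
So $\sg$ is the kernel of the map $\ell\colon\symn\to M_n(\z/N\z)$ given by $\ell(S)=CSC^t$ in the first case and by $\ell(S)=CS$ in the second.

The character $e_T$ of $\symn$ factors through $\ell$, and it extends from the image of $\ell$ to $M_n(\z/N\z)$. So there is an integral matrix $H$ with $N\tr TS\equiv\tr H\ell(S)\bmod N$ for all $S\in\symn$. Hence the integral matrix $R=2NT$ is congruent modulo $N$ to $C^t(H+H^t)C$ in the first case, and to $HC+C^tH^t$ in the second. For $0\ne S\in\sg$ this gives $RSR\equiv0$ or $SRS\equiv0$ respectively. In both cases $\tr(RSRS)=\norm{R^{1/2}SR^{1/2}}^2$ is a positive multiple of $N$, which proves \eqref{gap}.

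Lemma~\ref{schwarz}, applied to $N\diag(\lceil y_1\rceil,\dots,\lceil y_n\rceil)$, gives $T\in\Lambda_\Gamma$ with $\norm{\Delta^{1/2}T\Delta^{1/2}}\le\tr T\Delta\ll k$. Put $S'=\Delta^{-1/2}S\Delta^{-1/2}$. Then $\tr(TSTS)\ll k^2\norm{S'}^2$. By \eqref{gap}, distinct points of the lattice $\{S':S\in\sg\}$ are at distance $\gg1/(k\sqrt N)$. The points counted by $\mathcal T$ lie in a $d$-dimensional ball of radius $O(r)$. Therefore $\mathcal T\ll(rk\sqrt N)^d=(kN)^{d/2}$.\qed

\section{Lower bounds}

\subsection{Poincar\'e series}
The following lemma is classical; see the expos\'es of Godement and Satake in \cite{Car}.

\begin{lem}\label{poin}
Let $k>2n$ and let $\Theta$ be a subgroup of $\Gamma$. Let $f$ be holomorphic, with $f|\theta=f$ for all $\theta\in\Theta$ and $I=\int_{\Theta\backslash\hn}\phi_f\,d\mu<\infty$. Then $P=\sum_{\gamma\in\Theta\backslash\Gamma}f|\gamma$ converges normally on compact sets, $P\in S_k(\Gamma)$, and $\norm P_2^2\le2I\norm P_\infty$.
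\end{lem}

\begin{proof}
Unfolding gives $\int_{\Gamma\backslash\hn}\sum_\gamma\phi_{f|\gamma}\,d\mu\le2I$. This implies normal convergence, by Lemma~\ref{mean}. It also gives $\norm P_1\le2I$, and hence the last assertion.

Suppose that some $P|g$ with $g\in\Gamma_n$ has a nonzero Fourier coefficient at a matrix $T$ that is not positive definite. Changing $g$ by some $m(U)$, we may assume that $t_{nn}\le0$. Let $y_n\to\infty$, with $V$ and the other $y_j$ in a fixed compact box. The mean of $\phi_{P|g}$ over $X$ is then $\gg_Py_n^{k/2}$. Since $\int^\infty y_n^{k/2-n-1}dy_n=\infty$, this contradicts $\norm P_1<\infty$.
\end{proof}

Assume that $nk$ is even or that $-1\notin\Gamma$; otherwise $S_k(\Gamma)=0$. We choose a symmetric $T\ge1_n$ with $\norm T\ll1$ such that
\begin{equation}\label{adm}
e_T|\gamma=e_T\qquad\text{for all }\gamma=u(S)m(U)\in\Gamma\text{ with }UTU^t=T .
\end{equation}
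For even $k$ we take $T=1_n$.

For odd $k$, fix a closed unit cube in the interior of Minkowski's reduced cone, all of whose points are $\ge1_n$. Its points are fixed only by $U=\pm1_n$. So for $T$ in the cube, \eqref{adm} asks that $e_T(S)=(\pm1)^{nk}$ whenever $\pm u(S)\in\Gamma$. By our assumption, the right side defines a character of a subgroup of $\symn$. Extend it to a character $e_T$ of $\symn$, and move $T$ into the cube by adding an element of $\symn$.

\begin{prop}\label{lower}
There is $k_0=k_0(n)$ with the following property. Let $\Gamma$, $k$ and $T$ be as above, with $\Gamma\subset\Gamma_0(q)$, $k\ge2n+2$ and $k+q\ge k_0$. Then $P=\sum_{\gamma\in u(\sg)\backslash\Gamma}e_T|\gamma$ is a nonzero cusp form, and
\[
\norm P_\infty^2\big/\norm P_2^2\gg k^{3d/2}/|\sg| .
\]
\end{prop}

\begin{proof}
At $Y=\frac k{4\pi}T^{-1}$ the function $\phi_{e_T}$ takes the value $M=(k/2e)^{nk/2}\det(2\pi T)^{-k/2}$. For every $k>2n$, Siegel's gamma integral \cite[\S6]{Kli} and Stirling's formula give
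\[
I=\int_{u(\sg)\backslash\hn}\phi_{e_T}\,d\mu=\frac{|\sg|\,\pi^{n(n-1)/4}}{\det(2\pi T)^{(k-n-1)/2}}\prod_{j=1}^n\boldsymbol\Gamma\Bigl(\frac{k-n-j}2\Bigr)\asymp|\sg|\,k^{-3d/2}M,
\]
where $\boldsymbol\Gamma$ is Euler's function and we have used $\sum_j(n+j+1)/2=3d/2$. So Lemma~\ref{poin} applies, and $\norm P_\infty^2\ge\norm P_2^2\,\norm P_\infty/(2I)$. Averaging over $X$ gives $\norm P_\infty\ge|a_P(T)|M$. It therefore suffices to show that $|a_P(T)|\ge\frac12$.

The coefficient $a_P(T)$ is the mean of $P/e_T$ over the points $Z=X+2\bi$ with $X$ modulo $\sg$. At these points $|e_T|\asymp1$. A term with $C=0$ comes from some $\gamma=u(S)m(U)$ and is a multiple of $e_{UTU^t}$, where $UTU^t\in\Lambda_\Gamma$. By \eqref{adm} it contributes $1$ or $0$, and the identity contributes $1$.

For $C$ of rank $\nu\ge1$ we recall an argument of Siegel. Choose $U_1,U_2\in\glnz$ with $U_1CU_2^{-1}=\diag(C_1,0)$, where $C_1$ is nonsingular of size $\nu$. Since $CD^t$ is symmetric, $U_1DU_2^t=\smat{D_1}*0{D_4}$ with $C_1^{-1}D_1$ symmetric. Let $Z_1$ be the leading $\nu\times\nu$ block of $U_2ZU_2^t$. Then
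\[
|\det(CZ+D)|=|\det D_4\,\det C_1\,\det(Z_1+C_1^{-1}D_1)|\ge q^\nu\det(\operatorname{Im}Z_1)\ge2q,
\]
because $C_1/q$, $D_4$ and $\frac12\operatorname{Im}Z_1$ are integral and nonsingular.

Now $T\ge1_n$, and $u(\sg)\backslash\Gamma$ embeds in $u(\symn)\backslash\Gamma_n$. So the terms with $C\ne0$ have total modulus at most
\[
(2q)^{2n+1-k}\sum_{\gamma\in u(\symn)\backslash\Gamma_n}|\det(CZ+D)|^{-2n-1}\,|e_{1_n}(\gamma Z)| .
\]
The last sum does not depend on $k$ or $\Gamma$. It is periodic in $X$, and it is continuous by Lemma~\ref{poin} in weight $2n+1$. Hence it is $O(1)$. Thus $|a_P(T)|\ge1-O((2q)^{2n+1-k})$, which is at least $\frac12$ when $k+q$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(b)}
A nonzero space has positive size, so we may always disregard finitely many pairs $(\Gamma,k)$. Proposition~\ref{lower} with $q=1$ therefore gives the bound for each fixed $\Gamma$. It follows uniformly for the finitely many groups of bounded level.

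Put $\sigma=m(\sqrt N\,1_n)$ and
\[
\Gamma^*(N)=\sigma^{-1}\Gamma(N)\sigma=\{\gamma\in\Gamma_n:\ A\equiv D\equiv1_n\bmod N,\ C\equiv0\bmod N^2\}.
\]
The groups $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma^*(N)$ have $|\sg|=1$. For them Proposition~\ref{lower} applies with $q=N$, apart from finitely many $(N,k)$, and gives $c_\Gamma\gg1$. The same then holds for the conjugate groups $\Gamma^0(N)$ and $\Gamma(N)$.

Finally, let $\Gamma$ be any group with $|\sg|=1$. Proposition~\ref{lower} gives a uniform bound for $k\ge k_0$. The weights $2n+2\le k<k_0$ are covered by Proposition~\ref{fixed}.\qed

\subsection{Proof of Theorem~\ref{sharp}}
We have $\Gamma(N)\subset\Gamma^\sharp(N)\subset\Gamma_0(N)$, so the level is $N$. The upper bound is Theorem~\ref{main}(a).

Let $P$ be the series of Proposition~\ref{lower} for $\Gamma^*(N)$, with $T=1_n$. Then $P|\sigma^{-1}$ is a multiple of
\[
F=\sum_{\gamma\in u(N\symn)\backslash\Gamma(N)}e_{1_n/N}|\gamma .
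\]
So $\norm F_\infty^2\gg k^{3d/2}\norm F_2^2$, with the norms taken on $\Gamma(N)\backslash\hn$. For $S\in\symn$, conjugation by $u(S)$ permutes the cosets in this sum. Therefore
\[
F|u(S)=\exp(2\pi i\tr(S)/N)\,F,
\]
and $F$ is a cusp form for $\Gamma^\sharp(N)$. This group contains $\Gamma(N)$ with index $N^{d-1}$, and it contains $-1$ only if $\Gamma(N)$ does. Passing to it divides $\norm F_2^2$ by $N^{d-1}$ and does not change $\norm F_\infty$. The lower bound follows from \eqref{extremal}.\qed

\section{Appendix: lower bounds in a fixed weight}

We use the strong approximation theorem \cite{MVW,Wei}: a finitely generated subgroup of $\Gamma_n$ that is Zariski dense in $\Sp(\mathbf C)$ has open closure in $\Sp(\widehat\z)$. In particular it lies in only finitely many congruence subgroups. The argument below is a standard use of compactness in the space of subgroups; for quantitative results in this direction see \cite{FL}.

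\begin{prop}\label{fixed}
Fix $k\ge2n+2$. Then $\sup(S_k(\Gamma))\gg_{n,k}1$ for all congruence subgroups $\Gamma$ with $S_k(\Gamma)\ne0$.
\end{prop}

\begin{proof}
Let $f(Z)=\det((Z+\bi)/2i)^{-k}$, so that $f(\bi)=1$. In the bounded coordinate $W=(Z-\bi)(Z+\bi)^{-1}$, the measure $\phi_f\,d\mu$ is a multiple of $\det(1_n-W\overline W)^{k/2-n-1}dW$, which has finite mass. By Lemma~\ref{poin} there is a finite set $E\subset\Gamma_n\setminus\{\pm1\}$ such that the sum of $\phi_f(\gamma\bi)$ over $\gamma\in\Gamma_n\setminus(E\cup\{\pm1\})$ is at most $\frac12$.

Suppose that $\Gamma\cap E=\emptyset$. If $-1\in\Gamma$ then $nk$ is even, because $S_k(\Gamma)\ne0$. So $P=\sum_{\gamma\in\Gamma}f|\gamma$ satisfies $|P(\bi)|\ge\frac12$, and Lemma~\ref{poin} gives the bound. It is equally good if a conjugate of $\Gamma$ misses $E$. It remains to show that only finitely many congruence subgroups meet $gEg^{-1}$ for every $g\in\Gamma_n$.

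Suppose that $G_1,G_2,\dots$ are distinct groups of this kind. After passing to a subsequence, each element of $\Gamma_n$ lies either in all but finitely many $G_j$ or in only finitely many. The elements of the first type form a group $H$, which meets each of the finite sets $gEg^{-1}$. Let $\overline H$ be its Zariski closure. The closed sets $\{g:gxg^{-1}\in\overline H\}$ with $x\in E$ cover $\Gamma_n$, which is dense in the irreducible variety $\Sp(\mathbf C)$. So one of them is the whole group. Thus $\overline H$ contains a noncentral conjugacy class, and $\overline H=\Sp(\mathbf C)$.

Choose a finitely generated $H_0\subset H$ whose Zariski closure has maximal dimension. This dimension is positive, because the infinite group $H$ meets the torsion-free group $\Gamma(3)$ nontrivially. The identity component of $\overline{H_0}$ does not change when an element of $H$ is adjoined to $H_0$. So it is normalised by $H$, and hence equals $\Sp(\mathbf C)$. But $H_0\subset G_j$ for all large $j$, which contradicts strong approximation.
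\end{proof}

\end{document}
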